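\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\length}{length}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}

\title{Thurston maps of extremal asymptotic upper curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An expanding Thurston map of degree $d$ has asymptotic upper curvature at least $-\frac14\log^2 d$. We determine all maps for which equality holds, with no assumption on the critical points. They are the Latt\`es maps and the maps equivalent to what we call Chebyshev foldings. This answers a question of Bonk and Meyer. In every square degree, infinitely many extremal maps have hyperbolic orbifold. For these maps we find the exact stretched-exponential rate at which the combinatorial expansion falls behind that of a Latt\`es map.
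\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
A \emph{Thurston map} is a branched covering $f\colon\Sp\to\Sp$ of degree $d\ge2$ for which the \emph{postcritical set}
\[\post(f)=\bigcup_{n\ge1}f^n(\crit f)\]
is finite. Given a Jordan curve $\CC\supset\post(f)$, the closures of the components of $\Sp\setminus f^{-n}(\CC)$ are the \emph{$n$-tiles}. The map is \emph{expanding} if the diameters of the $n$-tiles tend uniformly to $0$.

The simplest examples come from affine maps. One says that $f$ is of \emph{Latt\`es type} if $f\circ\Theta=\Theta\circ A$, where $\Theta\colon\R^2\to\Sp$ is the quotient map by a crystallographic group and $A$ is affine. The \emph{Latt\`es maps} are those for which $A$ and $\Theta$ are holomorphic. If the linear part of $A$ is not diagonalizable over $\mathbb C$, we call $f$ a \emph{shear map}.

The \emph{tile graph} $\G$ of an expanding Thurston map has a vertex for each tile, with $\Sp$ counted as the tile of level $-1$. Two tiles are adjacent if they meet and their levels differ by at most $1$. This graph is Gromov hyperbolic. Write $(x,y)$ for the Gromov product based at the vertex $\Sp$. Following Bonk and Foertsch \cite{BF}, $\G$ is an \emph{AC$_u(\kappa)$-space}, where $\kappa<0$, if there is a constant $c$ such that
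\[(x_0,x_N)\ge\min_{1\le i\le N}(x_{i-1},x_i)-\frac{\log N}{\sqrt{-\kappa}}-c\]
for all finite sequences in $\G$. The infimum of these $\kappa$ is the \emph{asymptotic upper curvature} $K_u(f)$. It was introduced by Yin, who proved the following.

\begin{thm}[\cite{Y1}]\label{yin}
An expanding Thurston map $f$ of degree $d$ satisfies $K_u(f)\ge-\frac14\log^2d$. If $f$ has no periodic critical points, then $\G$ is an AC$_u(-\frac14\log^2d)$-space if and only if $f$ is topologically conjugate to a Latt\`es map.
\end{thm}

The infimum defining $K_u(f)$ need not be attained, so this theorem does not tell us when $K_u(f)=-\frac14\log^2d$. The problem has a combinatorial form. Let $D_n$ be the least number of $n$-tiles in a connected set joining opposite sides of $\CC$, and let $\Lambda_0(f)=\lim D_n^{1/n}$ be the \emph{combinatorial expansion factor}. Then $K_u(f)=-\log^2\Lambda_0(f)$, and equality in Theorem~\ref{yin} means that $\Lambda_0(f)=d^{1/2}$. Bonk and Meyer \cite[Chapter 20]{BM1} note that this holds for Latt\`es maps and for shear maps, and they ask for a characterization of all such maps. We know of no other examples in the literature. The answer involves the following class.

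\begin{de}\label{folding}
Let $m\ge2$ be an integer. A Thurston map $g$ of degree $m^2$ is a \emph{Chebyshev folding} if there are disjoint finite trees $E_0,E_1\subset\Sp$, each containing at least two postcritical points, such that $E=E_0\cup E_1$ contains $\post(g)$ and the following hold.
\begin{enumerate}
\item $E_0$ and $E_1$ are components of $g^{-1}(E)$.
\item The preimage of the annulus $W=\Sp\setminus E$ has $m$ components. Each of them separates $E_0$ from $E_1$ and covers $W$ with degree $m$.
\item $E_0$ and $E_1$ carry path metrics, each of total length $\frac12$, for which $g|_E$ multiplies the length of every path by $m$.
\end{enumerate}
Give a path in $g^{-1}(E)$ the length of its image divided by $m$. The \emph{waist} $\theta$ of $g$ is the least length of a Jordan curve in $g^{-1}(E)$.
\end{de}

We will see that $0<\theta\le1$, and that a periodic tree $E_j$ is an arc which is folded onto itself as by a Chebyshev polynomial. Our main result is the following (see Theorem~\ref{mainbody}).

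\begin{thm}\label{main}
Let $f$ be any expanding Thurston map of degree $d$.
\begin{enumerate}
\item $K_u(f)=-\frac14\log^2d$ if and only if $f$ is topologically conjugate to a Latt\`es map or Thurston equivalent to a Chebyshev folding.
\item $\G$ is an AC$_u(-\frac14\log^2d)$-space if and only if $f$ is topologically conjugate to a Latt\`es map.
\end{enumerate}
If $f$ has a periodic critical point, then $K_u(f)>-\frac14\log^2d$.
\end{thm}

In particular, if $d$ is not a square or if $\#\post(f)=3$, then only Latt\`es maps are extremal. In square degrees the extremal maps need not be quotients of affine maps at all (see Proposition~\ref{examples}).

\begin{thm}\label{existence}
For every $m\ge2$ there are expanding Thurston maps of degree $m^2$ with $K_u=-\log^2m$, with hyperbolic orbifold, and with arbitrarily many postcritical points.
\end{thm}

Theorem~\ref{main} is deduced from a description of the growth of $D_n$, proved in Section~\ref{curvature}.

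\begin{thm}\label{growth}
An expanding Thurston map $f$ of degree $d$ satisfies exactly one of the following.
\begin{enumerate}
\item $f$ is topologically conjugate to a Latt\`es map, and $D_n\asymp d^{n/2}$.
\item $f$ is a shear map, and $D_n\asymp d^{n/2}/n$.
\item $f$ has hyperbolic orbifold and is Thurston equivalent to a Chebyshev folding of waist $\theta<1$, and
\[D_n=d^{n/2}\exp\Big(-(1+o(1))\sqrt{n\,\log d\,\log(1/\theta)}\Big).\]
\item $\Lambda_0(f)<d^{1/2}$.
\end{enumerate}
\end{thm}

Yin \cite{Y2} characterized Latt\`es maps by the inequality $D_n\ge cd^{n/2}$ together with the absence of periodic critical points; see also \cite[Theorem 20.2]{BM1}. By Theorem~\ref{growth} the second condition is redundant, and the first can be weakened to the unboundedness of $nD_nd^{-n/2}$. The growth rates in (1) and (2) are taken from \cite{Y2}.

Several other ingredients have precedents. Chebyshev foldings are folding maps in the sense of Cui, Peng and Tan \cite[\S8.1]{CPT}. Section~\ref{rational} is close in spirit to the characterizations of Latt\`es maps among rational maps by Zdunik \cite{Z} and Meyer \cite{Me}, although it does not use them. Thurston matrices with a variable exponent, which we use in Section~\ref{obstructions}, were related to dimension by Ha\"issinsky and Pilgrim \cite{HP}. Our argument with Hubbard trees is a postcritically finite version of the known fact that only interval Julia sets have maximal biaccessibility dimension; see \cite{MS}.

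Finally, recall that $\log d$ is the topological entropy of $f$. In \cite{Y1}, Theorem~\ref{yin} is proposed as the counterpart of Hamenst\"adt's entropy rigidity theorem \cite{H} in the Sullivan dictionary. Our results locate the limits of this analogy. Rigidity always holds if the extremal curvature bound is attained. If the bound is only approached, rigidity holds precisely when the degree is not a square.

\section{Expanding Thurston Maps and Tile Chains}
\noindent
This section collects the facts that we need from \cite{BM1}, and explains how to estimate $D_n$ using any map equivalent to $f$. Throughout, $f$ is an expanding Thurston map of degree $d$, and $P=\post(f)$; recall that $\#P\ge3$. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on the maps and on fixed auxiliary choices, but never on the level of a tile.

Let $g$ be any Thurston map with postcritical set $P$, and let $\CC\supset P$ be a Jordan curve. The points of $g^{-n}(P)$ are the \emph{$n$-vertices}, and the arcs into which they cut $g^{-n}(\CC)$ are the \emph{$n$-edges}. The \emph{$n$-flower} of an $n$-vertex $v$ consists of $v$ and the interiors of the $n$-edges and $n$-tiles containing $v$. The $n$-flowers form an open cover of $\Sp$, and they are the components of the preimages of the $0$-flowers under $g^n$. A set \emph{joins opposite sides} of $\CC$ if it meets two disjoint $0$-edges, or all three $0$-edges when $\#P=3$. A connected set does so if and only if it lies in no $0$-flower \cite[Chapter 5]{BM1}.

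For the expanding map $f$ we fix a visual metric $\varrho$ with expansion factor $\Lambda>1$. Then $n$-tiles have diameter $\lesssim\Lambda^{-n}$, and sets joining opposite sides have diameter at least some $\delta_0>0$. The number $D_n$ always refers to $f$. It changes by a bounded factor if we change $\CC$, and
\[D_{n+1}\asymp D_n,\qquad D_n\lesssim d^{n/2},\qquad \Lambda_0(f^r)=\Lambda_0(f)^r;\]
see \cite[Chapters 8, 16 and 20]{BM1}.

A \emph{chain} is a finite sequence of sets in which consecutive sets meet. Let $\dist_n(x,y)\ge1$ be the least number of $n$-tiles of $g$ in a chain from $x$ to $y$. This function satisfies the triangle inequality, and it is at most $2$ on the closure of an $n$-flower. We obtain the following.

\begin{lem}\label{lift}
If a path is a concatenation of $N$ paths, each lying in a $0$-flower, then each of its lifts by $g^n$ has $\dist_n$-diameter at most $2N$. \qed
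\end{lem}

By the Lebesgue number lemma, one $N$ works for all paths in an equicontinuous family.

If $g$ is \emph{Thurston equivalent} to $f$, then after conjugating one of the maps we have $g=f\circ h_1$, where $h_1$ is a homeomorphism isotopic to the identity rel $P$. We always make this normalization.

\begin{lem}\label{transfer}
Let $g$ be Thurston equivalent to $f$. There are homeomorphisms $h_n$ with $f^n\circ h_n=g^n$ such that the following hold for $n\ge1$, where $\dist_n$ refers to $g$.
\begin{enumerate}
\item $\varrho(h_n(x),h_n(y))\lesssim\Lambda^{-j}\dist_j(x,y)$ for $j\le n$.
\item $\dist_n(x,y)\gtrsim D_n$ for distinct $x,y\in P$.
\item Every Jordan curve with at least two points of $g^{-1}(P)$ on either side has $\dist_n$-diameter $\gtrsim D_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the isotopy from $h_0=\mathrm{id}$ to $h_1$ repeatedly, as in \cite[Chapter 11]{BM1}. This gives homeomorphisms $h_n$ with $f^n\circ h_n=g^n$, and isotopies rel $g^{-n}(P)$ from $h_n$ to $h_{n+1}$ whose tracks are lifts by $f^n$ of tracks of the first isotopy. By Lemma~\ref{lift} for $f$, these tracks have diameter $\lesssim\Lambda^{-n}$. Hence $\varrho(h_n(x),h_j(x))\lesssim\Lambda^{-j}$ for $j\le n$. Since $h_j$ sends the $j$-tiles of $g$ to those of $f$, we get (1).

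The map $h_n$ fixes $P$ and sends $g^{-1}(P)$ onto $f^{-1}(P)$. So the image under $h_n$ of the pair in (2), or of the curve in (3), contains two points at distance at least some fixed $\varepsilon>0$. Fix $k$ such that the $k$-flowers of $f$ have diameter less than $\varepsilon$, and let $n\ge k$. If a chain of $N$ $n$-tiles of $f$ joins these two points, its union lies in no $k$-flower. Its image under $f^k$ therefore joins opposite sides, and $N\ge D_{n-k}\gtrsim D_n$.
\end{proof}

The \emph{orbifold} of $g$ is given by the function $\nu_g$, where $\nu_g(x)$ is the least common multiple of the local degrees $\deg_{g^n}(y)$ with $g^n(y)=x$. Its Euler characteristic $2-\sum_x(1-1/\nu_g(x))$ is either zero or negative, and the orbifold is called \emph{parabolic} or \emph{hyperbolic} accordingly. Thurston equivalence preserves this distinction, as well as the existence of periodic critical points.

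\begin{lem}\label{parabolic}
Suppose that $\nu\colon\Sp\to\N$ equals $1$ outside a finite set and that $\nu(g(x))=\nu(x)\deg_g(x)$ for all $x$. Then $g$ has parabolic orbifold.
\end{lem}

\begin{proof}
By the Riemann--Hurwitz formula, $\chi=2-\sum_x(1-1/\nu(x))$ satisfies $\chi=\deg(g)\chi$, so $\chi=0$. Since $\nu_g$ divides $\nu$, the Euler characteristic of the orbifold is at least $\chi$.
\end{proof}

\section{Rational Maps}\label{rational}
\noindent
In this section we assume that $f$ has hyperbolic orbifold and is Thurston equivalent to a rational map $R\colon\Ch\to\Ch$, and we show that $f$ is not extremal. The map $R$ may have periodic critical points. Derivatives and lengths are spherical, and $\|\cdot\|$ is the $L^2$-norm for spherical area normalized to total mass $1$.

\begin{lem}\label{unequal}
There is $k\ge1$ such that $R^k(\Ch\setminus P)=\Ch$, and such that there are $y,y'\notin P$ with $R^k(y)=R^k(y')$ and $\deg_{R^k}(y)>\deg_{R^k}(y')$.
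\end{lem}

\begin{proof}
For $p\in P$, the set $f^{-k}(p)$ meets every $k$-tile of $f$. Hence $\#R^{-k}(p)=\#f^{-k}(p)\to\infty$, and the first property holds for all large $k$. Suppose that the second fails for all large $k$. Let $\nu(x)$ be the common value of $\deg_{R^k}$ on $R^{-k}(x)\setminus P$. A preimage of a point outside $P$ is noncritical and lies outside $P$. So $\nu$ does not depend on $k$, it equals $1$ outside $P$, and $\nu(R(x))=\nu(x)\deg_R(x)$. This contradicts Lemma~\ref{parabolic}.
\end{proof}

For $x\notin P$ define
\[u_n(x)=\sum_{w\in R^{-n}(x)}|(R^n)'(w)|^{-1}.\]
On a disk in $\Ch\setminus P$, the inverse branches of $R^n$ are univalent and omit $P$. By the Koebe distortion theorem, for each compact set $Q\subset\Ch\setminus P$ there is a constant $C_Q$ with
\begin{equation}\label{koebe}
\max_Qu_n\le C_Q\min_Qu_n\qquad\text{for all }n.
\end{equation}

\begin{lem}\label{decay}
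There is $q<1$ such that $\|u_n\|\lesssim q^nd^{n/2}$.
\end{lem}

\begin{proof}
Take $k,y,y'$ from Lemma~\ref{unequal}, and put $M=d^k$. As $R^k$ is open, there is a compact set $Q\subset\Ch\setminus P$ with $R^k(Q)=\Ch$ that contains neighborhoods of $y$ and $y'$. Fix $n$, and put $\mu=\max_Qu_n$ and $t(w)=u_n(w)/|(R^k)'(w)|$. Summing over $w\in R^{-k}(x)$, we have
\[u_{n+k}(x)=\sum_wt(w),\qquad\int\sum_wt(w)^2\,dx=\|u_n\|^2.\]
The Cauchy--Schwarz inequality shows inductively that all these norms are finite. We improve on it in two ways.

First, one of the $M$ points $w$ lies in $Q$. Treating it separately gives
\[u_{n+k}(x)\le\mu\Big(\sum_w|(R^k)'(w)|^{-2}\Big)^{1/2}+\sqrt{M-1}\,\Big(\sum_wt(w)^2\Big)^{1/2},\]
and therefore
\begin{equation}\label{first}
\|u_{n+k}\|\le\mu+\sqrt{M-1}\,\|u_n\|.
\end{equation}

Second, let $p=R^k(y)$, and let $e>e'$ be the local degrees of $R^k$ at $y$ and $y'$. A point $x$ near $p$ has preimages $w,w'\in Q$ near $y,y'$ with
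\[|(R^k)'(w)|^{-1}\asymp|x-p|^{1/e-1},\qquad|(R^k)'(w')|^{-1}\asymp|x-p|^{1/e'-1}.\]
By \eqref{koebe}, there is a disk $B$ near $p$, independent of $n$, such that $t(w)-t(w')\ge\mu$ for $x\in B$. Integrating the identity $(\sum t_i)^2=M\sum t_i^2-\sum_{i<j}(t_i-t_j)^2$, we get
\begin{equation}\label{second}
\|u_{n+k}\|^2\le M\|u_n\|^2-\mu^2\operatorname{area}(B).
\end{equation}

Use \eqref{first} if $\mu\le\frac12(\sqrt M-\sqrt{M-1})\|u_n\|$, and \eqref{second} otherwise. In both cases $\|u_{n+k}\|\le q^k\sqrt M\,\|u_n\|$, with $q<1$ independent of $n$.
\end{proof}

\begin{pro}\label{unobstructed}
If $f$ has hyperbolic orbifold and is Thurston equivalent to a rational map, then $\Lambda_0(f)<d^{1/2}$.
\end{pro}

\begin{proof}
Cover $\Ch$ by finitely many open round disks, each inside a $0$-flower, whose boundary circles avoid $P$. Let $Y$ be the union of these circles. By \eqref{koebe},
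\[\length R^{-n}(Y)=\int_Yu_n\lesssim\|u_n\|.\]
The Riemann--Hurwitz formula gives $\#R^{-1}(P)\ge d+2\ge4$. So there is a family of concentric circles, with radii filling an interval, each having at least two points of $R^{-1}(P)$ on either side. By the coarea inequality, one of them meets $R^{-n}(Y)$ in $N\lesssim\|u_n\|$ points. Each complementary arc is mapped by $R^n$ into one of the disks, so it lies in an $n$-flower. Thus this circle has $\dist_n$-diameter at most $2N+2$. Lemmas~\ref{transfer}(3) and~\ref{decay} give $D_n\lesssim1+q^nd^{n/2}$.
\end{proof}

\section{Thurston Obstructions}\label{obstructions}
\noindent
In this section we prove that an obstructed extremal map is equivalent to a Chebyshev folding.

Let $F$ be a Thurston map, and let $Z\supset\post(F)$ be a finite set with $F(Z)\subset Z$. If $Z$ is not mentioned, it is $\post(F)$. A Jordan curve in $\Sp\setminus Z$ is \emph{essential} if it has at least two points of $Z$ on either side. A \emph{multicurve} $\Gamma$ is a nonempty set of disjoint essential curves, no two of which are isotopic rel $Z$. For $s\in\R$ define a matrix indexed by $\Gamma$ by
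\[A_s(\gamma',\gamma)=\sum_\alpha\deg(F|_\alpha)^s,\]
where $\alpha$ runs over the components of $F^{-1}(\gamma)$ isotopic to $\gamma'$ rel $Z$. Write $\lambda$ for the spectral radius. We call $\Gamma$ an \emph{obstruction} if $\lambda(A_{-1})\ge1$. Every obstruction contains an \emph{irreducible} obstruction, meaning one whose matrices are irreducible. We use Thurston's theorem \cite{DH2} in the marked form proved in \cite{BCT}.

\begin{thm}\label{thurston}
Suppose that the orbifold of $F$ does not have signature $(2,2,2,2)$ and that $(F,Z)$ has no obstruction. Then there are a rational map $R$ and homeomorphisms $\psi_0,\psi_1\colon\Sp\to\Ch$, isotopic rel $Z$, with $\psi_0\circ F=R\circ\psi_1$.
\end{thm}

\begin{lem}\label{onecurve}
Suppose that $\Lambda_0(f)=d^{1/2}$ and that $\Gamma$ is an irreducible obstruction for $f$. Then $m=d^{1/2}$ is an integer and $\Gamma$ is a single curve $\gamma$. The set $f^{-1}(\gamma)$ consists of $m$ curves, each isotopic to $\gamma$ and mapped with degree $m$.
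\end{lem}

\begin{proof}
Let $\alpha$ be an essential component of $f^{-n}(\gamma)$, where $\gamma\in\Gamma$. By Lemma~\ref{lift} its $\dist_n$-diameter is $\lesssim\deg(f^n|_\alpha)$. So Lemma~\ref{transfer}(3) gives
\begin{equation}\label{bigdegree}
\deg(f^n|_\alpha)\gtrsim D_n.
\end{equation}
Each entry of $A_s^n$ is a sum of $\deg(f^n|_\alpha)^s$ over a family of such curves, and the family does not depend on $s$. Hence, entrywise,
\[A_1^n\gtrsim D_n^2A_{-1}^n,\qquad A_0^n\gtrsim D_nA_{-1}^n.\]
The first inequality gives $\lambda(A_1)\ge d$. But $A_1$ is irreducible and its column sums are at most $d$, so they all equal $d$. This means that every component of $f^{-1}(\gamma)$, and inductively of $f^{-n}(\gamma)$, is isotopic to a curve in $\Gamma$. Next, $A_{-1}$ has a positive left eigenvector with eigenvalue at least $1$, so the column sums of $A_{-1}^n$ are bounded below. By the second inequality, the number of components of $f^{-n}(\gamma)$ tends to infinity for every $\gamma\in\Gamma$.

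Let $T_n$ be the tree whose edges are the curves of $f^{-n}(\Gamma)$ and whose vertices are the complementary regions. A leaf is a disk containing points of $P$, so there are at most $\#P$ leaves. The valences that exceed $2$ therefore have sum at most $3\#P$. If a region $U$ of $T_0$ had at least three boundary curves, so would every component of $f^{-n}(U)$. Then $f^{-n}(\partial U)$ would have at most $3\#P$ components for all $n$, which is false. So $T_0$ is a path.

Consequently, the subsets of $P$ cut off by curves of $\Gamma$ form two nested families, and no three of them are pairwise disjoint. It follows that every $T_n$ is a path. If $U$ is an annular region of $T_0$, then each component of $f^{-n}(U)$ is an annulus, and it is unbranched over $U$ by the Riemann--Hurwitz formula. As $n$ is arbitrary, $U\cap P=\emptyset$, and the two boundary curves of $U$ are isotopic. This is impossible, so $\Gamma=\{\gamma\}$.

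Let $e_1,\dots,e_r$ be the degrees of the components of $f^{-1}(\gamma)$. Some component of $f^{-n}(\gamma)$ has degree $e_i^n$, so $e_i\ge d^{1/2}$ by \eqref{bigdegree}. Thus $1\le\sum1/e_i\le\sum e_i/d=1$. This forces $e_i=d^{1/2}$ for all $i$, and $r=d^{1/2}$.
\end{proof}

If $F$ is a branched covering and $Y$ is a finite graph, then valences in $F^{-1}(Y)$ and in $Y$ are related by
\begin{equation}\label{valence}
\operatorname{val}(x)=\deg_F(x)\operatorname{val}(F(x)).
\end{equation}

\begin{lem}\label{arc}
Let $H$ be a finite tree, not a point, that is a component of $F^{-1}(H)$ and is mapped onto itself with degree $M\ge2$. Then $H$ is an arc. Its endpoints are noncritical and map to endpoints. The critical points in $H$ have local degree $2$ and map to endpoints.
\end{lem}

\begin{proof}
Suppose that the maximal valence is at least $3$, and let $B$ be the finite set where it is attained. By \eqref{valence}, each point of $B$ has $M$ distinct preimages in $B$, which is impossible. So $H$ is an arc, and the other claims follow from \eqref{valence}.
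\end{proof}

\begin{pro}\label{obstructed}
If $\Lambda_0(f)=d^{1/2}$ and $f$ has an obstruction, then $f$ is Thurston equivalent to a Chebyshev folding.
\end{pro}

\begin{proof}
Take $\gamma$ and $m$ from Lemma~\ref{onecurve}. Let $V$ be a thin open annulus around $\gamma$, let $U_0,U_1$ be the complementary closed disks, and put $P_j=P\cap U_j$. The set $f^{-1}(V)$ consists of $m$ annuli parallel to $V$. The two disks at the ends of its complement are isotopic to $U_0$ and $U_1$ rel $P$. So $f$ is equivalent to a map $g$ for which $U_0$ and $U_1$ are components of $g^{-1}(U_0\cup U_1)$. Each $U_j$ is mapped with degree $m$ onto $U_0$ or $U_1$.

Let $U_j$ be periodic, with period $r\in\{1,2\}$, and put $M=m^r$. Collapse $\partial U_j$ to a point $\infty$. Then $g^r|_{U_j}$ induces a Thurston map $F$ of degree $M$ with $F^{-1}(\infty)=\{\infty\}$. Put $Z=P_j\cup\{\infty\}$.

We claim that $(F,Z)$ has no obstruction. An irreducible one would be a multicurve inside $U_j$ that is also an irreducible obstruction for $g^r$, and hence for $f^r$. By Lemma~\ref{onecurve} for $f^r$, it would be a single curve $\gamma'$ that is isotopic to every component of $g^{-r}(\gamma')$. Now $\gamma'$ separates two points of $P_j$. Since $M<\deg g^r$, some component of $g^{-r}(\gamma')$ is disjoint from $U_j$, and that component does not separate points of $P_j$. This proves the claim.

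By Theorem~\ref{thurston}, we have $\psi_0\circ F=p\circ\psi_1$ for a postcritically finite polynomial $p$. The finite set $\psi_0(P_j)$ is forward invariant and contains the finite critical values of $p$. Let $H$ be its Hubbard tree, that is, its regulated hull in the filled Julia set $K(p)$ \cite{DH1,Po}. This is a finite tree with $p(H)\subset H$. Its vertex set, consisting of $\psi_0(P_j)$ and the branch points, is forward invariant. Put $E_j=\psi_0^{-1}(H)$. By the isotopy extension theorem, there is a homeomorphism supported in $U_j$ and isotopic to the identity rel $P$ that agrees with $\psi_1^{-1}\circ\psi_0$ on $\psi_0^{-1}(p^{-1}(H))$. After precomposing $g$ with it, we have
\[U_j\cap g^{-r}(E_j)=\psi_0^{-1}(p^{-1}(H)),\]
and $\psi_0\circ g^r=p\circ\psi_0$ on this set.

For edges $e,e'$ of $H$, let $T(e',e)$ be the number of lifts of $e$ by $p$ that lie in $e'$. The column sums of $T$ are at most $M$. The tree $H$ is a union of $\|T^n\|$ lifts of edges by $p^n$, where $\|T^n\|$ is the sum of the entries. For distinct $x,y\in P_j$, Lemmas~\ref{lift} and~\ref{transfer}(2) give
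\[D_{rn}\lesssim\dist_{rn}(x,y)\lesssim\|T^n\|.\]
Hence $\lambda(T)\ge M$. So some irreducible diagonal block of $T$ has all column sums equal to $M$. The union $H'$ of the corresponding closed edges satisfies $p^{-1}(H')\subset H'$, so it contains the Julia set by Montel's theorem. The connected set $\Ch\setminus H$ then lies in the basin of $\infty$. Thus $H=K(p)$ and $p^{-1}(H)=H$.

By Lemma~\ref{arc}, the orbifold of $p$ has signature $(2,2,\infty)$. So $p$ is conjugate to a Chebyshev polynomial or its negative \cite[\S9]{DH2}, with $H=[-2,2]$. In the coordinate $s\in[0,\frac12]$ given by $z=2\cos2\pi s$, the map $p$ multiplies lengths by $M$. This gives the path metric on $E_j$.

Let $U_i$ be the other disk. If $g(U_i)=U_i$, we construct $E_i$ in the same way. Otherwise $g(U_i)=U_j$, and we put $E_i=U_i\cap g^{-1}(E_j)$. This is a tree, because $E_j$ contains all critical values in $U_j$, and it contains $P_i$. We give it the pulled back length divided by $m$. In each case, conditions (1) and (3) of Definition~\ref{folding} hold. The inclusion $V\subset W$ is a homotopy equivalence and $W$ contains no critical value, so condition (2) follows from the description of the preimage of $V$.
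\end{proof}

\section{Chebyshev Foldings}\label{foldings}
\noindent
In this section $g$ is a Chebyshev folding that is Thurston equivalent to $f$. We use the notation of Definition~\ref{folding}, and we bound $D_n$ from both sides.

Call the components of $g^{-n}(W)$ the \emph{$n$-rows}, and the components of $g^{-n}(E)$ the \emph{$n$-seams}. By condition (2) and induction, there are $m^n$ rows of level $n$. Each is an open annulus that separates $E_0$ from $E_1$, covers $W$ with degree $m^n$, and contains $m$ rows of level $n+1$. By condition (1), each $n$-seam is also an $(n+1)$-seam. The $n$-seams and $n$-rows alternate in a linear order, from $E_0$ to $E_1$. Seams other than $E_0,E_1$ are called \emph{inner}. The length of a path $\eta$ in an $n$-seam is defined as $m^{-n}\length(g^n\circ\eta)$; by condition (3) this does not depend on $n$. We write $|u-v|_S$ for the path metric of a seam $S$.

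An inner $1$-seam is a connected graph with two complementary components. It therefore consists of one Jordan curve, which separates $E_0$ from $E_1$, with finitely many trees attached. It covers $E_0$ or $E_1$ with degree $2m$, so its total length is $1$. In particular $\theta\le1$.

\begin{lem}\label{basic}
The map $g$ has no periodic critical points. If $\theta=1$, then its orbifold is parabolic.
\end{lem}

\begin{proof}
A periodic critical point would lie in a periodic tree $E_j$. Lemma~\ref{arc}, applied to the first return map, excludes this and shows that periodic trees are arcs. If $\theta=1$, then all inner $1$-seams are Jordan curves. A nonperiodic tree $E_j$ is the image of one of them, so it is also an arc by \eqref{valence}. Let $\nu$ equal $2$ at the four endpoints and $1$ elsewhere. By \eqref{valence}, Lemma~\ref{parabolic} applies.
\end{proof}

Let $\Sigma=\R\times[0,1]$. We write $z+t$ for a horizontal translate of $z\in\Sigma$, and $\Delta(z,z')$ for the distance between the first coordinates of $z$ and $z'$. Cutting the sphere along $E$ gives a continuous surjection $\Phi\colon\Sigma\to\Sp$ with $\Phi(z+1)=\Phi(z)$. On the interior of $\Sigma$ it is a universal covering of $W$, and on $\R\times\{j\}$ it runs around $E_j$ at unit speed.

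Number the $1$-rows in their linear order. The covering of $W$ by the $i$-th row lifts to a homeomorphism from a substrip onto the interior of $\Sigma$. Its inverse extends continuously to the boundary, because sectors of $\Sp\setminus E$ lift to sectors of $\Sp\setminus g^{-1}(E)$. We obtain maps $G_1,\dots,G_m\colon\Sigma\to\Sigma$, whose images cover $\Sigma$, with
\[g\circ\Phi\circ G_i=\Phi,\qquad G_i(z+m)=G_i(z)\pm1.\]
For a word $w=i_1\dots i_n$ of length $|w|=n$, put $G_w=G_{i_1}\circ\dots\circ G_{i_n}$ and $\Phi_w=\Phi\circ G_w$. Then $\Phi_w$ is a universal covering from the interior of $\Sigma$ onto an $n$-row, the \emph{row of $w$}. It maps the two boundary lines into the two adjacent $n$-seams, at speed $m^{-n}$. By periodicity, $G_i$ multiplies the first coordinate by $\pm1/m$ up to a bounded error. Summing a geometric series, we get a constant $C_0$ with
\begin{equation}\label{width}
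\big|\Delta(G_wz,G_wz')-m^{-|w|}\Delta(z,z')\big|\le C_0
\end{equation}
for all $w,z,z'$.

The sets $G_w([i,i+1]\times[0,1])$, where $|w|=n$ and $i\in\Z$, are the \emph{$n$-bricks} of $\Sigma$. Their images under $\Phi$ are the $n$-bricks of $\Sp$. The latter have bounded $\dist_n$-diameter by Lemma~\ref{lift}. We choose $\CC$ so that $\CC$, $E$ and $\Phi(\{0\}\times[0,1])$ lie in the $1$-skeleton of one triangulation of $\Sp$. An $n$-tile of $g$ is then a union of boundedly many lifted triangles, each contained in an $n$-brick. So the least number of $n$-bricks in a chain between two points of $\Sp$ is comparable to their $\dist_n$-distance.

Informally, the estimates below express the following. A path running along a seam can skip the attached trees and save a factor $\theta$. To reach another seam it has to cross rows, and no saving is possible in that direction. The more it has saved, the fewer rows it can afford to cross, and the more levels pass before the next saving. We first prove the lower bound.

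\begin{lem}\label{seam}
There is a constant $C$ with the following property. If $\eta$ is a path in an inner seam and $z,z'$ are the endpoints of a lift of $\eta$ to $\Sigma$, then $\Delta(z,z')\le\theta^{-1}\length(\eta)+C$.
\end{lem}

\begin{proof}
A closed path of length $\ell$ in an inner $1$-seam winds at most $\ell/\theta$ times around $W$, as one sees by retracting onto the Jordan curve of the seam. Closing up $\eta$ by a path of bounded length proves the lemma for these finitely many seams. For any inner seam $S$, there is $i\ge0$ such that $g^i(S)$ is an inner $1$-seam. Then $S$ lies in the row of a word $w$ of length $i$. A lift of $\eta$ is the image under $G_w$ of a lift of $g^i\circ\eta$, a path of length $m^i\length(\eta)$. Now apply \eqref{width}.
\end{proof}

The \emph{star} $\St_k(S)$ of a $k$-seam $S$ is the union of $S$ and the adjacent $k$-rows. Define a projection $r\colon\St_k(S)\to S$ as follows. It is the identity on $S$. On the row of $w$ it is given by $r(\Phi_w(x,y))=\Phi_w(x,\epsilon)$, where $\R\times\{\epsilon\}$ is the boundary line that $\Phi_w$ maps into $S$. If the row of $w$ is adjacent to $S$ and $\Phi_wz,\Phi_wz'\in\St_k(S)$, then
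\begin{equation}\label{projection}
m^k\,|r(\Phi_wz)-r(\Phi_wz')|_S\le\Delta(z,z').
\end{equation}

A chain of $N$ bricks of level $k+n$ meets at most $N+1$ consecutive seams of that level. Among the seams of that level, the $k$-seams occur at intervals of $m^n$. Therefore:
\begin{equation}\label{thin}
\text{if $N<m^n$, the chain meets at most one $k$-seam.}
\end{equation}
In that case the chain lies in the star of a $k$-seam.

Let $\Omega_n(N)\ge0$ be the supremum of $m^k|r(u)-r(v)|_S$ over all $k\ge0$, all $k$-seams $S$, and all $u,v$ joined by a chain of at most $N$ bricks of level $k+n$ contained in $\St_k(S)$. This function is nondecreasing and subadditive in $N$. By \eqref{width} and \eqref{projection}, $\Omega_n(1)\le1+C_0$.

\begin{lem}\label{recursion}
There is a constant $C_1$ such that, for $l\ge1$ and $N<m^n$,
\[\Omega_{n+l}(N)\le\theta^{-1}m^{-l}\,\Omega_n(N)+C_1.\]
\end{lem}

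\begin{proof}
Consider a chain of at most $N$ bricks of level $k+l+n$ in $\St_k(S)$, joining $u$ to $v$. By \eqref{thin} it lies in $\St_{k+l}(S')$ for a $(k+l)$-seam $S'$. We can take $S'\subset\St_k(S)$. Indeed, if the chain meets a $(k+l)$-seam, we take that one. Otherwise the chain lies in one $(k+l)$-row, and one of the two adjacent seams will do. Let $u',v'$ be the projections of $u,v$ to $S'$. By definition,
\[|u'-v'|_{S'}\le m^{-k-l}\,\Omega_n(N).\]

Let $r$ be the projection of $\St_k(S)$ to $S$. If $u\ne u'$, then $u=\Phi_w(G_{w'}(x,y))$ and $u'=\Phi_w(G_{w'}(x,\epsilon))$, with $|w|=k$ and $|w'|=l$. So \eqref{width} and \eqref{projection} give $m^k|r(u)-r(u')|_S\le C_0$. The same holds for $v$. It remains to show that
\[m^k|r(u')-r(v')|_S\le\theta^{-1}m^k|u'-v'|_{S'}+C.\]
This is clear if $S'=S$. Otherwise $S'$ lies in the row of a word $w$ of length $k$, adjacent to $S$. A shortest path $\eta$ from $u'$ to $v'$ in $S'$ is the image under $\Phi_w$ of a lift of $g^k\circ\eta$. The path $g^k\circ\eta$ lies in an inner seam and has length $m^k|u'-v'|_{S'}$. Lemma~\ref{seam} and \eqref{projection} give the inequality.
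\end{proof}

For $\tau>0$ put $s(n)=\sqrt{2\tau n}$. We will use the elementary fact that
\begin{equation}\label{increment}
s(n)-s(n-l)\to\tau\quad\text{if $n\to\infty$ and $l/s(n)\to1$.}
\end{equation}

\begin{pro}\label{lower}
If $\tau>\log_m(1/\theta)$, then $D_n\gtrsim m^{n-s(n)}$.
\end{pro}

\begin{proof}
Choose $\theta'$ with $m^{-\tau}<\theta'<\theta$. Then choose $l_0\ge1$ and $A\ge1+C_0$ such that
\[\theta^{-1}(\theta'+m^{-l_0})A+C_1\le A.\]
Let $N_n\ge1$ be the largest integer $N\le m^n$ with $\Omega_n(N)\le A$. Let $n\ge1$ and $l\ge l_0$, and put $q=\lceil\theta'm^l\rceil$ and $N=\min\{m^n-1,qN_n\}$. Subadditivity gives $\Omega_n(N)\le qA$, and Lemma~\ref{recursion} then gives $\Omega_{n+l}(N)\le A$. So $N_{n+l}\ge N$. For $a_n=N_n/m^n$ this yields
\[a_n\ge\min\{\tfrac12m^{-l},\ \theta'a_{n-l}\}\qquad(l_0\le l<n).\]
Take $l=\lfloor s(n)\rfloor$. By \eqref{increment}, $\theta'm^{-s(n-l)}\ge m^{-s(n)}$ for large $n$. Hence $a_n\ge cm^{-s(n)}$ for all $n\ge1$ by induction, where $c\le\frac12$ is chosen to cover the initial values.

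It remains to compare $D_n$ with $N_n$. There are points at $\varrho$-distance at least $\delta_0$ that are joined by a chain of at most $D_n$ $n$-tiles of $f$. Their preimages $u,v$ under $h_n$ are joined by a chain of $N\lesssim D_n$ $n$-bricks. Suppose that $j<n$ and $N<N_{n-j}$. By \eqref{thin}, the chain lies in the star of a $j$-seam $S$, and so $m^j|r(u)-r(v)|_S\le A$. Thus $r(u)$ and $r(v)$ are joined by a lift under $g^j$ of a path in $E$ of length at most $A$. Moreover, $u$ and $r(u)$ lie in a common $j$-brick, as do $v$ and $r(v)$. By Lemma~\ref{lift}, $\dist_j(u,v)$ is bounded independently of $j$ and $n$. Lemma~\ref{transfer}(1) now gives $\delta_0\lesssim\Lambda^{-j}$.

This is false for a sufficiently large fixed $j$. For that $j$ and all $n>j$, we conclude that $D_n\gtrsim N_{n-j}\gtrsim m^{n-s(n)}$.
\end{proof}

For the upper bound we work in the strip. Let $\rho_n(z,z')$ be the least number of $n$-bricks of $\Sigma$ in a chain from $z$ to $z'$. This function is invariant under translation by $1$, and
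\begin{equation}\label{push}
\rho_{n+|w|}(G_wz,G_wz')\le\rho_n(z,z').
\end{equation}
Put $b_n=\min_z\rho_n(z,z+1)$.

\begin{lem}\label{boundary}
There is a constant $C$ such that, for $n,k\ge0$ and for $z,z'$ on the same boundary line of $\Sigma$,
\[\rho_{n+k}(z,z')\le m^kb_n\Delta(z,z')+C(n+1)m^n.\]
\end{lem}

\begin{proof}
Let $v_n$ be the least constant such that $\rho_n\le m^n\Delta+v_n$ on $\Sigma\times\Sigma$. Then $v_0\le2$. The sets $G_i(\Sigma)\cap G_{i+1}(\Sigma)$ are nonempty and invariant under translation by $1$. So for any $y,y'\in\Sigma$ there are points $y=y_0,y_1,\dots,y_p=y'$, with $p\le m$, such that consecutive points lie in a common set $G_i(\Sigma)$ and $\Delta(y,y_t)\le1$ for $t<p$. By \eqref{width} and \eqref{push},
\[\rho_{n+1}(y_{t-1},y_t)\le m^{n+1}\big(\Delta(y_{t-1},y_t)+C_0\big)+v_n.\]
Summing over $t$ gives $v_{n+1}\le mv_n+O(m^n)$. Hence $v_n\lesssim(n+1)m^n$.

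Let $z_*$ attain the minimum $b_n$. We can travel from $y$ to a nearby integer translate of $z_*$, follow at most $\Delta(y,y')$ translates of an optimal chain, and then travel to $y'$. This gives
\[\rho_n(y,y')\le b_n\Delta(y,y')+C(n+1)m^n\qquad\text{for all }y,y'\in\Sigma.\]

Finally, suppose that $z,z'\in\R\times\{j\}$. Let $w$ be the word of the $k$-row adjacent to $E_j$. Since $E_j$ is a $k$-seam, $G_w$ maps a boundary line of $\Sigma$ onto $\R\times\{j\}$. It has speed $m^{-k}$ there, and $G_w(y+m^k)=G_w(y)\pm1$, so it is a similarity of ratio $m^{-k}$ on that line. Apply the last estimate to the preimages of $z,z'$, and use \eqref{push}.
\end{proof}

\begin{pro}\label{upper}
If $0<\tau<\log_m(1/\theta)$, then $D_n\lesssim m^{n-s(n)}$.
\end{pro}

\begin{proof}
Take a Jordan curve of length $\theta$ in an inner $1$-seam. Each of its edges borders both adjacent rows; let one of these be the $i$-th row. The curve lifts to a path from some $z\in\Sigma$ to $z+1$. This path is a concatenation of finitely many arcs $G_i(I)$, where the sets $I$ are boundary segments of $\Sigma$ of total length $m\theta$. By Lemma~\ref{boundary} and \eqref{push},
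\[b_{n+k+1}\le\theta m^{k+1}b_n+O\big((n+1)m^n\big).\]
For $\beta_n=b_n/m^n$ we obtain, with a constant $C_2$,
\[\beta_n\le\theta\beta_{n-l}+C_2nm^{-l}\qquad(1\le l\le n).\]
Take $l=\lceil s(n)+2\log_mn\rceil$, and fix $q$ with $\theta m^\tau<q<1$. By \eqref{increment}, for large $n$ we have
\[\theta m^{-s(n-l)}\le qm^{-s(n)},\qquad C_2nm^{-l}\le(1-q)m^{-s(n)}.\]
By induction, $\beta_n\lesssim m^{-s(n)}$.

Choose $z,z'\in\R\times\{0\}$ lying over two distinct postcritical points. With the same $l$, Lemmas~\ref{transfer}(2) and~\ref{boundary} give
\[D_n\lesssim\rho_n(z,z')\lesssim m^n\big(\beta_{n-l}+nm^{-l}\big)\lesssim m^{n-s(n)}.\qedhere\]
\end{proof}

We combine Propositions~\ref{lower} and~\ref{upper}, using $d=m^2$. When $\theta=1$, the bound $D_n\lesssim d^{n/2}$ replaces Proposition~\ref{upper}.

\begin{thm}\label{asymptotics}
If $f$ is Thurston equivalent to a Chebyshev folding of waist $\theta$, then
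\[\lim_{n\to\infty}\frac1{\sqrt n}\log\frac{d^{n/2}}{D_n}=\sqrt{\log d\,\log(1/\theta)}.\]
In particular, $\Lambda_0(f)=d^{1/2}$. \qed
\end{thm}

\section{Asymptotic Upper Curvature}\label{curvature}
\noindent
In this section we assemble the classification and construct the examples.

For every expanding Thurston map, with or without periodic critical points, the boundary of the tile graph is $\Sp$, and its visual metrics are the visual metrics of $f$; see \cite{Y1} and \cite[Chapter 10]{BM1}. The supremum of their expansion factors is $\Lambda_0(f)$ \cite[Chapter 16]{BM1}. Every vertex of $\G$ lies on a geodesic ray from the base point. For such a space, the asymptotic upper curvature is minus the squared logarithm of this supremum \cite[Theorem 1.5]{BF}. Thus
\begin{equation}\label{ku}
K_u(f)=-\log^2\Lambda_0(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{growth}]
The four growth rates are mutually exclusive, so it suffices to show that one of the cases occurs.

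Suppose that the orbifold is hyperbolic and that (4) fails. Then $\Lambda_0(f)=d^{1/2}$. By Proposition~\ref{unobstructed} and Theorem~\ref{thurston}, $f$ has an obstruction. By Proposition~\ref{obstructed}, it is equivalent to a Chebyshev folding. The waist is less than $1$ by Lemma~\ref{basic}, and Theorem~\ref{asymptotics} gives (3).

Suppose that the orbifold is parabolic. Then $f$ is of Latt\`es type \cite[Theorem 1.2]{BM2}. If $f$ is conjugate to a Latt\`es map, then $D_n\asymp d^{n/2}$ by \cite{Y2}, which is (1). Otherwise the signature is $(2,2,2,2)$ \cite[Proposition 3.18]{BM1}, and we may take the crystallographic group to be
\begin{equation}\label{pillow}
\{z\mapsto\pm z+v:v\in2\Z^2\}.
\end{equation}
The linear part $L$ of the affine map is an integer matrix of determinant $d$. It is not conjugate to a similarity, since $f$ would then be conjugate to a Latt\`es map. So $L$ is not scalar, and its eigenvalues are real and of the same sign. By \cite{Y2}, $D_n\asymp\|L^{-n}\|^{-1}$. Distinct eigenvalues therefore give (4). A double eigenvalue gives a shear map with $\|L^{-n}\|\asymp nd^{-n/2}$, which is (2).
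\end{proof}

\begin{thm}\label{mainbody}
An expanding Thurston map $f$ has $K_u(f)=-\frac14\log^2d$ if and only if it is conjugate to a Latt\`es map or equivalent to a Chebyshev folding. In that case it has no periodic critical points. The tile graph is an AC$_u(-\frac14\log^2d)$-space if and only if $f$ is conjugate to a Latt\`es map.
\end{thm}

\begin{proof}
Latt\`es maps and maps equivalent to Chebyshev foldings are extremal, by \eqref{ku} and Theorems~\ref{growth} and~\ref{asymptotics}. For the converse, by Theorem~\ref{growth} we only need to check that a shear map is a Chebyshev folding. Its linear part has an integer double eigenvalue $\pm m$. After an integral change of basis, which preserves \eqref{pillow}, the eigenvector is $(1,0)$. The translation part lies in $\Z^2$, since the affine map descends to the quotient. So the preimage of $\R\times\Z$ is $\R\times\frac1m\Z$. The arcs $E_j=\Theta(\R\times\{j\})$, with half their Euclidean length, satisfy Definition~\ref{folding}.

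Latt\`es maps have no periodic critical points, and neither do Chebyshev foldings, by Lemma~\ref{basic}. Finally, if $\G$ is an AC$_u(-\frac14\log^2d)$-space, then $f$ is extremal and so has no periodic critical points. The last assertion thus follows from Theorem~\ref{yin}.
\end{proof}

The examples are obtained from a Latt\`es map by sliding one critical value along an edge.

\begin{pro}\label{examples}
For every $m\ge2$ and every rational $t\in(0,\frac18)$, there is an expanding Chebyshev folding $g_t$ of degree $m^2$ with hyperbolic orbifold and waist $1-t/m$. If $t=m^{-k}$, then $\#\post(g_t)\ge k+4$.
\end{pro}

\begin{proof}
Let $\Sp$ be the quotient of $\R^2$ by \eqref{pillow}. This is a square pillow, and we give it the Euclidean path metric. Let $L$ be the Latt\`es map induced by $z\mapsto mz$. It multiplies lengths by $m$, and its postcritical set consists of the four corners. As above, $L$ is a Chebyshev folding whose trees are the edges $E_j=\Theta(\R\times\{j\})$.

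Let $b=\Theta(1,1)$ and $b'=\Theta(1-t,1)$, and let $B$ be the closed disk of radius $\frac12$ about $b$. We construct a $\frac43$-Lipschitz homeomorphism $\chi$ of $\Sp$, supported in $B$, with $\chi(b')=b$. First take a bi-Lipschitz homeomorphism, supported in the disk of radius $\frac18$ about $b$, that sends $b'$ to $b$. Let $K\ge1$ be its Lipschitz constant. Follow it by the radial map that sends the radius $r$ to $r/K$ for $r\le\frac18$, is affine in $r$ on $[\frac18,\frac12]$, and is the identity for $r\ge\frac12$. The composition is $1$-Lipschitz on the small disk and locally $\frac43$-Lipschitz outside it, as required.

Let $B'$ be the closed disk of radius $\frac1{2m}$ about the critical point $c=\Theta(\frac1m,\frac1m)$. It is disjoint from $E$, and $L\colon B'\to B$ has degree $2$. Define
\[g_t=\chi^{-1}\circ L\ \text{ on }B',\qquad g_t=L\ \text{ elsewhere}.\]
This is a branched covering that agrees with $L$ on $E$, and $g_t(c)=b'$. The other critical points and their images are unchanged; in particular, $b$ is still the image of the critical point $\Theta(-\frac1m,\frac1m)$. So $\post(g_t)$ consists of the four corners and the $L$-orbit of $b'$. This orbit lies in $E$. It is finite because $t$ is rational, and it contains $k$ points other than corners if $t=m^{-k}$. As there are at least five postcritical points, the orbifold is hyperbolic.

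Locally we have $L=g_t$ or $L=\chi\circ g_t$. So lifting a path by $g_t$ multiplies its length by at most $\frac4{3m}\le\frac23$. For a polygonal curve $\CC$, the $n$-tiles therefore have diameter $\lesssim(2/3)^n$, and $g_t$ is expanding.

The graph $g_t^{-1}(E)$ differs from $L^{-1}(E)$ only inside $B'$. There a diameter is replaced by an arc with the same endpoints, together with two spikes attached at $c$. Each spike maps homeomorphically onto the segment from $b'$ to $b$. There are still $m$ complementary annuli, and each contains an unchanged horizontal circle mapped with degree $m$. Thus $g_t$ is a Chebyshev folding. In the normalization of Definition~\ref{folding}, each spike has length $\frac t{2m}$ and each inner $1$-seam has total length $1$. So the waist is $1-t/m$.
\end{proof}

Proposition~\ref{examples} and Theorem~\ref{mainbody} prove Theorem~\ref{existence}. By Theorem~\ref{asymptotics}, no two of the maps $g_t$ of a given degree are topologically conjugate.

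\end{document}
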